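\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Well-posedness below $H^{1/4}$ for non-integrable\\ defocusing KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\P{\mathcal{P}}
\def\I{\mathcal{I}}
\def\T{\mathcal{T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\, We show that $\partial_tu+\partial_x^3u=\partial_x(2u^3+g(u))$ is locally well-posed in $H^s(\R)$ for a range of exponents $s<1/4$, whenever $g(u)=O(u^4)$ is a polynomial of degree at most $8$. Well-posedness below $H^{1/4}$ was known for $g=0$, where the equation is completely integrable. The main new tool is a quadratic-in-time bound for the $L^2$ Lipschitz constant of the defocusing cubic Schr\"odinger flow.

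\section{Introduction and main results}

We study real-valued solutions of the generalized Korteweg-de Vries equation
\begin{equation}\label{kdv}
\left\{\begin{array}{l} u_t+u_{xxx}=\partial_xf(u),\\ u(0)=u_0,\end{array}\right.
\qquad f(u)=2u^3+\sum_{m=4}^8a_mu^m,
\end{equation}
where $t,x\in\R$ and the $a_m$ are arbitrary real numbers. The coefficient $2$ is a normalization, and only its sign matters.

When all the $a_m$ vanish, \eqref{kdv} is the defocusing modified KdV equation (mKdV). The additional terms appear when the weakly nonlinear expansion leading to mKdV is continued. For example, a cubic-quintic equation describes interfacial waves in a symmetric three-layer fluid \cite{KKSPR}. These terms destroy the complete integrability of mKdV, although the mass and the energy
$$
\int_\R u^2\,dx,\qquad \int_\R\Big(\frac12u_x^2+\int_0^uf(y)\,dy\Big)dx
$$
are still conserved.

The Cauchy problem for smooth data was solved by Kato \cite{K83}. Kenig, Ponce and Vega \cite{KPV3} used smoothing and maximal function estimates to solve mKdV in $H^s(\R)$ for $s\ge1/4$. For the pure powers $u^m$, $m\ge5$, they reached the scaling exponent $s_m=\frac12-\frac2{m-1}$, and Gr\"unrock \cite{G} treated $u^4$ for $s>s_4=-1/6$. Note that $s_m<1/4$ exactly when $m\le8$. Thus the cubic term is the only obstruction to going below $H^{1/4}$ in \eqref{kdv}.

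This obstruction is genuine. The flow of mKdV is not uniformly continuous on bounded sets of $H^s$ for $-1/4<s<1/4$, see \cite{CCT} and, in the focusing case, \cite{KPV4}. Hence no fixed point argument in $H^s$ can succeed there. A priori bounds for mKdV below $H^{1/4}$ were obtained by Christ, Holmer and Tataru \cite{CHT}, and then for all $s>-1/2$ in \cite{KT2,KVZ}. Such bounds give neither uniqueness nor continuous dependence. These two properties were established for $s>-1/2$ by Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV}, by the method of commuting flows \cite{KV}. This method needs exact integrability, and well-posedness beyond the range of uniform continuity is presented in \cite{HKV} as an apparent feature of integrable systems.

It is therefore natural to ask whether well-posedness below $H^{1/4}$ survives a non-integrable perturbation. To our knowledge, no such result is available for \eqref{kdv} unless all the $a_m$ vanish. We give a positive answer. The space $Y^s_T$ is defined in Section \ref{sec-not}.

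\begin{theorem}\label{th-kdv}
There are absolute constants $s_0<1/4$ and $C_0$ with the following property. Let $s_0<s<1/4$ and $R_0>0$. There exists $T>0$ such that, for each $u_0\in H^s(\R)$ with $\|u_0\|_{H^s}\le R_0$, equation \eqref{kdv} has a unique solution
$$u\in C([0,T],H^s(\R))\cap Y^s_T.$$
This solution is smooth if $u_0\in H^\infty(\R)$. On the ball of radius $R_0$, the map $u_0\mapsto u$ is continuous with values in $C([0,T],H^s)$. It is Lipschitz with values in $C([0,T],H^r)$, where $r=s-C_0(\frac14-s)>0$.
\end{theorem}

The difficulty comes from wave packets. As in \cite{CCT}, the envelope of a packet with frequency $N$ and unit $H^s$ norm approximately solves
\begin{equation}\label{nls}
iq_t+q_{xx}=2|q|^2q.
\end{equation}
If the envelope is rescaled to have unit mass, the relevant time interval has length $N^{1-4s}$. Iterating the local theory for \eqref{nls} then gives a Lipschitz constant $\exp(CN^{1-4s})$. The non-integrable terms are only smaller by a power of $N$, so this is useless when $s<1/4$. Our second result replaces the exponential by a polynomial. We have not found it in the literature.

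\begin{theorem}\label{th-nls}
Let $q_1,q_2$ be the solutions of \eqref{nls} given by \cite{T}, with initial data of $L^2(\R)$ norm at most $\Lambda$. Then for all $t\ge0$,
$$\|q_1(t)-q_2(t)\|_{L^2}\le C(1+\Lambda^4t)^2\,\|q_1(0)-q_2(0)\|_{L^2},$$
where $C$ is an absolute constant.
\end{theorem}

To prove it we construct a positive energy for the linearized equation. Let $L$ be the Zakharov-Shabat operator \cite{ZS} and $W$ its variation. The energy is the Hilbert-Schmidt norm of the solution $K$ of
$$\eta K+i[L,K]=W,$$
and we show that it grows at a rate $O(\eta^{1/2})$. Hilbert-Schmidt norms built from a Lax operator are central in \cite{KVZ,KV}, where they control the solution itself. Here they control tangent vectors to the flow. To pass to \eqref{kdv} we use frequency dependent time intervals, as in \cite{KT1,IKT,CHT}. We then isolate the few narrow frequency bands in which the solution is large, and apply Theorem \ref{th-nls} in each of them.

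Let us make the scope of Theorem \ref{th-kdv} clear. It is local in time. The exponent $s_0$ given by our proof is close to $1/4$, and we do not determine the optimal one. The defocusing sign is essential to the argument, since it makes $L$ self-adjoint.

Section \ref{sec-not} contains the notation and the function spaces. In Section \ref{sec-lin} we prove estimates for the Airy equation and for the linearization of \eqref{nls}. Both theorems are proved in Section \ref{sec-th}.

\section{Notation}\label{sec-not}

We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. Implicit constants may depend on $s$ and $f$. A letter $C$ in an exponent always denotes an absolute constant. The Fourier transform in $x$ is denoted by $\widehat u$, and $D=-i\partial_x$.

The letters $N,N_j$ denote dyadic numbers $\ge1$. Let $1=\sum_N\chi_N$ be a smooth even Littlewood-Paley partition, with $\chi_N$ supported in $N/2\le|\xi|\le2N$ for $N\ge2$. We set $P_N=\chi_N(D)$ and $u_N=P_Nu$. A function has \emph{frequency} $N$ if its Fourier transform is supported where $1+|\xi|\sim N$. For a set $J\subset\R$, $P_J$ is the multiplier with symbol $\mathbf 1_J$.

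Throughout, $T\le1$. For an interval $I\subset[0,T]$ we define
$$\|v\|_{X(I)}=\|v\|_{L^\infty_IL^2_x}+\|(\partial_t+\partial_x^3)v\|_{L^1_IL^2_x},\qquad X=X([0,T]).$$
Duhamel's formula and Minkowski's inequality give, for disjoint sets $J_k$,
\begin{equation}\label{orth}
\sum_k\|P_{J_k}v\|_X^2\lesssim\|v\|_X^2.
\end{equation}

Let $C_*$ be the absolute constant of Lemma \ref{lem-forced} below. We set
$$\delta=\tfrac14-s,\qquad\theta=200\,\delta,\qquad\sigma=s-3C_*\theta.$$
The condition $s>s_0$ means that $\theta$ is less than a sufficiently small absolute constant. For $\gamma\in\{\sigma,s\}$, the resolution spaces are given by the norms
$$\|u\|_{E^\gamma_T}=\sup_NN^\gamma\|u_N\|_{L^\infty_TL^2_x},\qquad
\|u\|_{Y^\gamma_T}=\sup_N\ \sup_{|I|\le N^{-\theta}}N^\gamma\|u_N\|_{X(I)}.$$
Splitting $[0,T]$ into intervals of length at most $N^{-\theta}$, we get
\begin{equation}\label{glob}
\|u_N\|_X\lesssim N^{\theta-\gamma}\|u\|_{Y^\gamma_T}\le N^{-1/4+C\theta}\|u\|_{Y^\gamma_T}.
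\end{equation}

\section{Linear estimates}\label{sec-lin}

\subsection{The Airy equation}

Let $U(t)=e^{-t\partial_x^3}$. We recall from \cite{KPV1,KPV2,KPV3} the smoothing, Strichartz and maximal function estimates
\begin{gather*}
\|\partial_xU(t)\varphi\|_{L^\infty_xL^2_t}+\||D|^{1/4}U(t)\varphi\|_{L^4_tL^\infty_x}\lesssim\|\varphi\|_{L^2},\\
\|U(t)\varphi\|_{L^4_xL^\infty_t}\lesssim\||D|^{1/4}\varphi\|_{L^2},\qquad
\|U(t)\varphi\|_{L^2_xL^\infty_T}\lesssim\|\varphi\|_{H^1}.
\end{gather*}

\begin{proposition}\label{prop-airy}
If $v$ has frequency $N$, then
\begin{align}
N\|v\|_{L^\infty_xL^2_I}+N^{1/4}\|v\|_{L^4_IL^\i_x}+N^{-5/22}\|v\|_{L^{11}_IL^\infty_x}&\lesssim\|v\|_{X(I)},\label{smooth}\\
\|v\|_{L^p_xL^\infty_I}&\lesssim N^{\frac14+b_p}\|v\|_{X(I)},\label{max}
\end{align}
for $p=3,\dots,7$, where $b_3=\frac14$ and $b_p=\frac14-\frac1p$ for $p\ge4$. In all cases $0\le p\,b_p\le\frac34$.
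\end{proposition}

\begin{proof}
For free solutions this follows from the estimates above, the inequality $\|U(t)\varphi\|_{L^\infty}\lesssim N^{1/2}\|\varphi\|_{L^2}$, and H\"older's inequality. When $N\sim1$ we also use $|I|\le1$. Now let $t_0=\inf I$ and write
\begin{equation}\label{transfer}
v(t)=U(t-t_0)v(t_0)+\int_I\mathbf 1_{t'<t}\,U(t-t')(\partial_t+\partial_x^3)v(t')\,dt'.
\end{equation}
The general case follows from Minkowski's inequality.
\end{proof}

For cubic interactions we need a finer estimate. On $\Gamma=\{\xi_1+\xi_2+\xi_3+\xi_4=0\}$ we use the coordinates
$$p_1=\xi_1+\xi_2,\qquad p_2=\xi_1+\xi_3,\qquad p_3=\xi_2+\xi_3.$$
Then $\sum\xi_j^3=-3p_1p_2p_3$, and each $\xi_j$ has the form $\frac12(\pm p_1\pm p_2\pm p_3)$. Let $d(\xi)$ be the median of $|p_1|,|p_2|,|p_3|$. It is invariant under permutations of the $\xi_j$, and
\begin{equation}\label{near}
\max_j|\xi_j|-\min_j|\xi_j|\le2d(\xi).
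\end{equation}
If $\max|\xi_j|>2d(\xi)$, then exactly two of the $\xi_j$ are positive. Given a symbol $\mu$ on $\Gamma$ and an interval $I\subset[0,T]$, we set
$$\I_\mu(v_1,\dots,v_4)=\int_I\int_\Gamma\mu(\xi)\prod_{j=1}^4\widehat{v_j}(t,\xi_j)\,d\xi\,dt.$$

\begin{proposition}\label{prop-quad}
Let $N\ge2$. Assume that $|\mu|\le1$ and that $\max|\xi_j|\sim N$ on the support of $\mu$. Then
\begin{equation}\label{quad1}
|\I_\mu(v_1,\dots,v_4)|\lesssim N^{-1/2}\prod_j\|v_j\|_X.
\end{equation}
If in addition $d(\xi)\ge d$ on the support of $\mu$, where $0<d\lesssim N$, then
\begin{equation}\label{quad2}
|\I_\mu(v_1,\dots,v_4)|\lesssim\frac{\log N}{Nd}\prod_j\|v_j\|_X.
\end{equation}
\end{proposition}

\begin{proof}
An intersection of intervals is an interval. So by \eqref{transfer} we may assume that $v_j=U(t)\varphi_j$. The time integral is then $O\big((1+|p_1p_2p_3|)^{-1}\big)$. By symmetry we may assume that $|p_1|\ge|p_2|\ge|p_3|$, so that $|p_1|\sim N$ and $|p_2|=d(\xi)$. We apply the Cauchy-Schwarz inequality to $\widehat{\varphi_1}\widehat{\varphi_2}$ and $\widehat{\varphi_3}\widehat{\varphi_4}$. When $(\xi_1,\xi_2)$ or $(\xi_3,\xi_4)$ is fixed, the remaining variable can be taken to be $p_3$. Hence the form is bounded by $\prod\|\varphi_j\|_{L^2}$ times
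$$\int_{|p|\lesssim N}\frac{dp}{1+N|p|\max(d,|p|)},$$
where $d=0$ in the first case. This gives both estimates.
\end{proof}

\subsection{The linearized Schr\"odinger equation}

Let $q$ be a solution of \eqref{nls} with data in $H^\infty(\R)$. The linearized equation is
\begin{equation}\label{lin}
iw_t+w_{xx}=4|q|^2w+2q^2\bar w.
\end{equation}
The following proposition is the key estimate of the paper.

\begin{proposition}\label{prop-lin}
Every $H^\infty$ solution of \eqref{lin} satisfies, for $t\ge t'$,
$$\|w(t)\|_{L^2}\lesssim\big(1+\|q\|_{L^2}^4(t-t')\big)^2\|w(t')\|_{L^2}.$$
\end{proposition}

The scaling $q\mapsto\lambda q(\lambda^2t,\lambda x)$ reduces the proof to the case $\|q\|_{L^2}\le1$, which we assume in the rest of this section. We first define the energy and establish three lemmas. Let
$$\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
A=\begin{pmatrix}0&q\\\bar q&0\end{pmatrix},\qquad
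B=\begin{pmatrix}0&w\\\bar w&0\end{pmatrix}.$$
Both $A$ and $B$ anticommute with $\sigma_3$. On $L^2(\R,\C^2)$ we consider
$$L=i\sigma_3(\partial_x-A),\qquad L_0=i\sigma_3\partial_x,\qquad
\P=i\sigma_3(2\partial_x^2-2A\partial_x-A_x-A^2).$$
The operator $L$ is self-adjoint, $\P$ is skew-adjoint with domain $H^2$, and \eqref{nls} is equivalent to $L_t=[\P,L]$, see \cite{ZS}. If $V(t)$ is the unitary propagator of $\P(t)$ \cite{K53}, then $L(t)=V(t)L(0)V(t)^*$. The variation of $L$ in the direction $w$ is the multiplication operator
$$W=W(w)=-i\sigma_3B.$$
Note that $W(iw)=B$ and $W(iq)=A$.

Let $\H$ be the space of Hilbert-Schmidt operators on $L^2(\R,\C^2)$, identified with their kernels $K(x,y)$. We set
$$\D K=i[L,K],\qquad\D_0K=i[L_0,K],\qquad\text{so that}\quad\D=\D_0+[\sigma_3A,\,\cdot\,].$$
On kernels, $\D_0$ is a skew-symmetric differential operator with constant coefficients, and $\D-\D_0$ is bounded. Hence $\D$, with its maximal domain, is skew-adjoint on $\H$, and for $\eta>0$,
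\begin{equation}\label{res}
(\eta+\D)^{-1}K=\int_0^\infty e^{-\eta\tau}e^{-i\tau L}Ke^{i\tau L}\,d\tau,\qquad\|(\eta+\D)^{-1}\|\le\eta^{-1}.
\end{equation}

\begin{lemma}\label{lem-equiv}
Let $0<\eta\le1$ and $w\in H^\infty$. There is a unique $K=K(w)\in\H$ such that $(\eta+\D)K=W(w)$ in the sense of distributions. Moreover,
$$\|w\|_{L^2}\lesssim\|K(w)\|_\H\lesssim\eta^{-1}\|w\|_{L^2}.$$
\end{lemma}

\begin{proof}
Uniqueness follows from the skew-adjointness of $\D$. The $(1,2)$ entry of the equation reads
\begin{equation}\label{entry}
\eta K_{12}-(\partial_x-\partial_y)K_{12}+q(x)K_{22}-q(y)K_{11}=-iw(x)\,\delta_0(x-y),
\end{equation}
where $\delta_0$ is the Dirac mass. The free equation $(1+\D_0)K^0=W$ has an off-diagonal solution, with
$$K^0_{12}(x,y)=-\tfrac i2\,w\big(\tfrac{x+y}2\big)e^{(x-y)/2}\,\mathbf 1_{x<y},\qquad K^0_{21}(x,y)=\overline{K^0_{12}(y,x)}.$$
We have $\|K^0\|_\H\lesssim\|w\|_{L^2}$ and $\|[\sigma_3A,K^0]\|_\H\lesssim\|q\|_{L^2}\|w\|_{L^2}$. Therefore
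$$K=K^0+(\eta+\D)^{-1}\big((1-\eta)K^0-[\sigma_3A,K^0]\big)$$
is a solution, and it satisfies the upper bound.

For the lower bound, fix $h\in C_0^\infty(\R)$ with $h(0)=1$, and test \eqref{entry} against $\bar w(\frac{x+y}2)h(x-y)$. The derivative $\partial_x-\partial_y$ acts only on $h$. Thus
$$\|w\|_{L^2}^2\lesssim(1+\|q\|_{L^2})\,\|K\|_\H\|w\|_{L^2}.\qedhere$$
\end{proof}

Next we compute the time derivative of the energy. We define the real functions
$$\rho=2\re(\bar qw),\qquad g=\eta^2(\eta^2-\partial_x^2)^{-1}\rho=\tfrac\eta2\,e^{-\eta|x|}*\rho.$$

\begin{lemma}\label{lem-id}
If $w$ is an $H^\infty$ solution of \eqref{lin}, then
$$\frac d{dt}\|K(w)\|_\H^2=-2\re\big\langle K(w),\ \eta^2K(iw)+4K(igq)\big\rangle_\H.$$
\end{lemma}

\begin{proof}
Since $AB+BA=\rho$, the variation of $\P$ in the direction $w$ is
$$\P'=-i\sigma_3(2B\partial_x+B_x+\rho)=-[L,B]-2i\sigma_3\rho.$$
Linearizing the Lax equation, we obtain
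$$W_t-[\P,W]=[\P',L]=-\D^2B+2[L,i\sigma_3\rho].$$
For a scalar function $h$ we have $[L,h]=i\sigma_3h_x$ and $[L,i\sigma_3h]=-h_x-2hA$. Let $\Psi=-\eta^{-2}g_x$. Then $\rho-\Psi_x=g$, so that
$$[L,i\sigma_3\rho]-(\eta^2-\D^2)\Psi=[L,i\sigma_3g]-\eta^2\Psi=-2gA.$$
With $Z=B+2\Psi$, we arrive at the identity
\begin{equation}\label{alg}
W_t-[\P,W]=(\eta^2-\D^2)Z-W(i\eta^2w+4igq).
\end{equation}

Multiplication operators do not belong to $\H$, so we regularize with $G=\kappa^2(\kappa^2+L^2)^{-1}$, where $\kappa\to\infty$. If $S$ is a differential operator of order at most two with $H^\infty$ coefficients, then $GSG\in\H$. This applies to every term in \eqref{alg}. Since $G$ commutes with $L$, we have $(\eta+\D)(GKG)=GWG$. Conjugation by $V(t)$ makes $G$ and $\D$ independent of time, and
$$\frac d{dt}V^*WV=V^*(W_t-[\P,W])V.$$
Hence, by \eqref{alg},
\begin{align*}
\frac12\frac d{dt}\|GKG\|_\H^2&=\re\big\langle GKG,\ (\eta+\D)^{-1}G(W_t-[\P,W])G\big\rangle\\
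&=\re\big\langle GKG,\ (\eta-\D)GZG\big\rangle-\re\big\langle GKG,\ GK(i\eta^2w+4igq)G\big\rangle.
\end{align*}
The first term of the last line equals $\re\langle GWG,GZG\rangle=\re\tr(G^2WG^2Z)$. We claim that it tends to zero, locally uniformly in time.

Let $G_0=\kappa^2(\kappa^2-\partial_x^2)^{-1}$. From $L^2=-\partial_x^2+A_x+A^2$ and the resolvent identity, we get
$$\|G^2-G_0^2\|_\H=O(\kappa^{-3/2}),\qquad\|WG^2\|_\H+\|G_0^2W\|_\H=O(\kappa^{1/2}).$$
As $Z$ is bounded, replacing $G$ by $G_0$ changes the trace by $O(\kappa^{-1})$. The kernel of $G_0^2$ is scalar and symmetric in $(x,y)$. On the other hand, the matrix trace
$$\tr\big(W(y)Z(x)\big)=-i\big(w(y)\bar w(x)-\bar w(y)w(x)\big)$$
is antisymmetric. Thus $\tr(G_0^2WG_0^2Z)=0$, which proves the claim.

Finally, $\|G\|\le1$ and $G\to1$ strongly. We integrate in time and let $\kappa\to\infty$ to conclude.
\end{proof}

For the last term in Lemma \ref{lem-id}, Lemma \ref{lem-equiv} only gives the bound $O(\|w\|_{L^2})$. We need a gain in $\eta$.

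\begin{lemma}\label{lem-gain}
We have $\|K(igq)\|_\H\lesssim\eta^{1/2}\|w\|_{L^2}$.
\end{lemma}

\begin{proof}
We first show that, for $\tau\ge0$,
\begin{equation}\label{hs}
\|e^{-i\tau L}-e^{-i\tau L_0}\|_\H^2=\tau\|q\|_{L^2}^2.
\end{equation}
The group $e^{-i\tau L}$ solves the hyperbolic system
$$(\partial_\tau-\partial_x)\psi_1=-q\psi_2,\qquad(\partial_\tau+\partial_x)\psi_2=\bar q\psi_1.$$
The first column of its kernel is $(\delta_0(x+\tau-y)+r_1,\ r_2)$. Here $r=(r_1,r_2)$ vanishes outside the cone $|x-y|\le\tau$. Inside the cone, it is the smooth solution of the system with the characteristic data
$$r_1(\tau,y+\tau)=0,\qquad r_2(\tau,y-\tau)=\tfrac12\bar q(y-\tau).$$
Since $\partial_\tau|r|^2=\partial_x(|r_1|^2-|r_2|^2)$ in the cone, we obtain
$$\frac d{d\tau}\int_{y-\tau}^{y+\tau}|r|^2dx=2|r_1(\tau,y+\tau)|^2+2|r_2(\tau,y-\tau)|^2=\tfrac12|q(y-\tau)|^2.$$
We integrate in $\tau$ and $y$. The second column gives the same contribution, and \eqref{hs} follows.

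Now let $S=(\eta+\D_0)(\sigma_3g)=\eta\sigma_3g-g_x$. Then $\|S\|_{L^\infty}\lesssim\eta^2\|\rho\|_{L^1}\lesssim\eta^2\|w\|_{L^2}$. Consider
$$K'=\int_0^\infty e^{-\eta\tau}\big(e^{-i\tau L}Se^{i\tau L}-e^{-i\tau L_0}Se^{i\tau L_0}\big)\,d\tau.$$
By \eqref{hs},
$$\|K'\|_\H\lesssim\|S\|_{L^\infty}\int_0^\infty e^{-\eta\tau}\tau^{1/2}\,d\tau\lesssim\eta^{1/2}\|w\|_{L^2}.$$
The part of the integral involving $L_0$ equals $-\sigma_3g$. Therefore
$$(\eta+\D)K'=S-(\eta+\D)(\sigma_3g)=-[\sigma_3A,\sigma_3g]=2gA=2W(igq).$$
By uniqueness, $K'=2K(igq)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lin}]
Lemmas \ref{lem-equiv}, \ref{lem-id} and \ref{lem-gain} give
$$\frac d{dt}\|K(w)\|_\H^2\lesssim(\eta+\eta^{1/2})\|w\|_{L^2}\|K(w)\|_\H\lesssim\eta^{1/2}\|K(w)\|_\H^2.$$
We choose $\eta=(1+t-t')^{-2}$ and apply Gronwall's lemma on $[t',t]$. By Lemma \ref{lem-equiv},
$$\|w(t)\|_{L^2}\lesssim\|K(w(t))\|_\H\lesssim\|K(w(t'))\|_\H\lesssim\eta^{-1}\|w(t')\|_{L^2}.\qedhere$$
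\end{proof}

\section{Proofs of Theorems \ref{th-kdv} and \ref{th-nls}}\label{sec-th}

\subsection{Stability of the Schr\"odinger flow}

\begin{proof}[Proof of Theorem \ref{th-nls}]
For data in $H^\infty$, we join $q_1(0)$ to $q_2(0)$ by a segment. The derivative of the solution along this segment solves \eqref{lin}, so Proposition \ref{prop-lin} gives the result. The general case follows by density, since the flow is continuous on $L^2$ \cite{T}.
\end{proof}

We need a version of this theorem for approximate solutions. Let
$$\|\psi\|_{S_T}=\|\psi\|_{L^\infty_TL^2_x}+\|\psi\|_{L^4_TL^\infty_x}.$$
The \emph{defect} of a function $\psi$ is
$$z(t)=\psi(t)-e^{it\partial_x^2}\psi(0)+2i\int_0^te^{i(t-t')\partial_x^2}|\psi|^2\psi\,dt'.$$

\begin{lemma}\label{lem-forced}
There is an absolute constant $C_*\ge1$ such that the following holds. Let $\Lambda\ge2$ and $0<\eps\le\Lambda^{-C_*}$. Let $\psi_1,\psi_2\in C([0,T],H^\infty)$ have defects $z_1,z_2$, with $\|\psi_j\|_{S_T}\le\Lambda$ and $\|z_j\|_{L^\infty_TL^2_x}\le\eps$. Then
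$$\|\psi_1-\psi_2\|_{L^\infty_TL^2_x}\le\Lambda^{C_*}\Big(\|\psi_1(0)-\psi_2(0)\|_{L^2}+\|z_1-z_2\|_{L^\infty_TL^2_x}+\eps^{1/2}\|\psi_1-\psi_2\|_{S_T}\Big).$$
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $C_*$. Let $\Phi_t$ be the flow of \eqref{nls} and $q_j(t)=\Phi_t\psi_j(0)$. Let $y_j=\psi_j-z_j$, so that $(i\partial_t+\partial_x^2)y_j=2|\psi_j|^2\psi_j$. We use repeatedly the inequality
\begin{equation}\label{holder}
\|abc\|_{L^1_TL^2_x}\le\|a\|_{L^\infty_TL^2_x}\|b\|_{L^4_TL^\infty_x}\|c\|_{L^4_TL^\infty_x}.
\end{equation}
Strichartz estimates give $\|y_j\|_{S_T}\le\Lambda^C$. The local $L^2$ theory, iterated over $O(\Lambda^4)$ intervals, gives $\|q_j\|_{S_T}\le\Lambda^C$.

By \eqref{holder}, $y_j$ solves \eqref{nls} up to an error of size $\Lambda^C\eps$ in $L^1_TL^2_x$. We differentiate $t'\mapsto\Phi_{t-t'}y_j(t')$ and use Proposition \ref{prop-lin}. This yields
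\begin{equation}\label{close}
\|\psi_j-q_j\|_{L^\infty_TL^2_x}\le\Lambda^C\eps.
\end{equation}
Let $\ell=\|\psi_1-\psi_2\|_{L^\infty_TL^2_x}$. By \eqref{close} and Theorem \ref{th-nls},
$$\ell\le\Lambda^C\big(\|\psi_1(0)-\psi_2(0)\|_{L^2}+\eps\big).$$
If $\ell\ge\eps^{1/2}$ and $C_*$ is large, then $\Lambda^C\eps\le\ell/2$, and we are done.

Otherwise, $\psi_1$ and $\psi_2$ are both within $\Lambda^C\eps^{1/2}$ of $q_1$ in $L^\infty_TL^2_x$. The function $y_1-y_2$ solves \eqref{lin} with $q=q_1$, up to an error bounded pointwise by a multiple of
$$\big(|\psi_1-q_1|+|\psi_2-q_1|\big)\big(|\psi_1|+|\psi_2|+|q_1|\big)|\psi_1-\psi_2|+|q_1|^2|z_1-z_2|.$$
We estimate this error by \eqref{holder}. Duhamel's formula and Proposition \ref{prop-lin} then complete the proof.
\end{proof}

\subsection{Multilinear estimates}

The first estimate controls the $Y$ norms in terms of the $E$ norms.

\begin{lemma}\label{lem-short}
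Let $3\le m\le8$, $\gamma\in\{\sigma,s\}$ and $|I|\le N^{-\theta}$. Then
$$N^\gamma\|P_N\partial_x(v_1\cdots v_m)\|_{L^1_IL^2_x}\lesssim T^{1/200}\|v_1\|_{Y^\gamma_T}\prod_{j\ge2}\|v_j\|_{Y^s_T}.$$
\end{lemma}

\begin{proof}
We normalize the norms on the right to be $1$, and decompose $v_j$ into pieces of frequency $N_j$. Only the terms with $N_*=\max N_j\gtrsim N$ contribute. We split $I$ into $O((N_*/N)^\theta)$ intervals $I'$ of length at most $\min(T,N_*^{-\theta})$.

On each $I'$, we put a factor of frequency $N_*$ in $L^\infty_xL^2_{I'}$, two other factors in $L^4_xL^\infty_{I'}$, and the remaining $m-3\le5$ factors in $L^{11}_{I'}L^\infty_x$. Note that $\frac12-\frac5{11}=\frac1{22}$ and $\frac5{22}<\frac14$. By Proposition \ref{prop-airy},
$$\Big\|\prod_jP_{N_j}v_j\Big\|_{L^1_{I'}L^2_x}\lesssim|I'|^{1/22}N_*^{-5/4}\prod_jN_j^{1/4}\|P_{N_j}v_j\|_{X(I')}\lesssim|I'|^{1/22}N_*^{-1-\gamma+7\delta}.$$
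Since $\frac1{22}\ge\frac1{200}+\frac1{25}$, we have $|I'|^{1/22}\le T^{1/200}N_*^{-8\delta}$. The contribution of $(N_1,\dots,N_m)$ is thus at most
$$CT^{1/200}(N/N_*)^{1+\gamma-\theta}N_*^{-\delta},$$
which is summable over $N_*\gtrsim N$.
\end{proof}

The next lemma shows that most interactions gain a fixed power of $N$. This is where we use that the degree of $f$ is at most $8$. For a given $N$ we set
$$d_0=N^{-1/4}.$$
We call $\xi\in\Gamma$ \emph{near} if $d(\xi)<d_0$, and \emph{far} otherwise.

\begin{lemma}\label{lem-err}
Let $N\ge2$, let $\varphi$ have frequency $N$, and assume that $\|\varphi\|_X\le1$ and $\|v_j\|_{Y^\sigma_T}\le1$. Then, for every interval $I\subset[0,T]$ and $4\le m\le8$,
\begin{equation}\label{high}
\Big|\int_I\int_\R\varphi\,\partial_x(v_1\cdots v_m)\,dxdt\Big|\lesssim N^{-1/2+C\theta}.
\end{equation}
If $|\mu|\lesssim N$ and $\mu$ is supported on far frequencies, then
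\begin{equation}\label{far}
|\I_\mu(v_1,v_2,v_3,\varphi)|\lesssim N^{-1/2+C\theta}.
\end{equation}
\end{lemma}

\begin{proof}
We decompose the $v_j$ into pieces of frequencies $N_1\ge\dots\ge N_m$, and set $N_*=\max(N,N_1)$. It suffices to bound each term by $N_*^{-1/2+C\theta}$. By \eqref{glob}, the piece of frequency $N_j$ has $X$ norm $O(N_j^{-1/4}N_*^{C\theta})$.

For \eqref{high}, we move the derivative to $\varphi$. Among the $m+1$ factors, the two with the highest frequencies have frequency $\sim N_*$. We put them in $L^\infty_xL^2_t$, and the other $p=m-1$ factors in $L^p_xL^\infty_t$. If $N\ge N_2$, Proposition \ref{prop-airy} gives the bound
$$N\cdot N_*^{-2}\cdot N_*^{-1/4}\cdot N_*^{pb_p}\cdot N_*^{C\theta}\le N_*^{-1/2+C\theta}.$$
If $N<N_2$, it gives
$$N\cdot N_*^{-2}\cdot N_*^{-1/2}\cdot N^{1/4}N_*^{pb_p}\cdot N_*^{C\theta}\le N_*^{-1/2+C\theta}.$$

For \eqref{far} we use \eqref{quad2}. The region $d(\xi)\ge\frac1{10}\max|\xi_j|$ contributes at most $N\cdot N_*^{-2+C\theta}$. In the complementary region all four frequencies are comparable to $N$, by \eqref{near}. Its contribution is at most
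$$N\cdot(Nd_0)^{-1}\cdot N^{-3/4+C\theta}=N^{-1/2+C\theta}.\qedhere$$
\end{proof}

By \eqref{smooth} and \eqref{glob}, $Y^\sigma_T$ embeds in $L^\infty_TL^2_x\cap L^{11}_TL^\infty_x$. Hence $f(u)\in L^1_TL^2_x$ for $u\in Y^\sigma_T$, and \eqref{kdv} makes sense in distributions. Lemma \ref{lem-short} shows that any two solutions $u,v$ with $Y^s_T$ norms at most $R$, $R\ge1$, satisfy
\begin{align}
\|u\|_{Y^s_T}&\lesssim\|u\|_{E^s_T}+T^{1/200}R^8,\label{yu}\\
\|u-v\|_{Y^\sigma_T}&\lesssim\|u-v\|_{E^\sigma_T}+T^{1/200}R^7\|u-v\|_{Y^\sigma_T}.\label{yw}
\end{align}
It remains to estimate the $E$ norms. In what follows $N_0=N_0(R)$ is a large number, independent of $T$. In particular $R\le N_0^\theta$, so for $N\ge N_0$ the powers of $R$ are absorbed in $N^{C\theta}$.

\subsection{A priori bounds}

\begin{proposition}\label{prop-apriori}
Let $u$ be a solution of \eqref{kdv} with $\|u\|_{Y^s_T}\le R$. Then, for $N\ge N_0$,
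$$\|u_N\|_{L^\infty_TL^2_x}^2\le\|u_N(0)\|_{L^2}^2+N^{-2s-1/8}.$$
\end{proposition}

\begin{proof}
We start from
$$\|u_N(t)\|_{L^2}^2-\|u_N(0)\|_{L^2}^2=2\int_0^t\int_\R P_N^2u\;\partial_xf(u)\,dxdt'.$$
By \eqref{glob} and Lemma \ref{lem-err}, the terms of degree $m\ge4$ and the far part of the cubic term are $O(N^{-3/4+C\theta})$.

The near region is symmetric. So the near part of the cubic term is a multiple of $\I_\mu(u,u,u,u)$, with
$$\mu(\xi)=\mathbf 1_{d(\xi)<d_0}\sum_{j=1}^4\xi_j\chi_N(\xi_j)^2.$$
On the support of $\mu$, all the $|\xi_j|$ are comparable to $N$. They differ by at most $2d_0$, and two of the $\xi_j$ are positive while two are negative. The function $\xi\chi_N(\xi)^2$ is odd and uniformly Lipschitz, so $|\mu|\lesssim d_0$. By \eqref{quad1}, this part is $O(d_0N^{-1/2}N^{-1+C\theta})$. The result follows since $2s+\frac18<\frac58$.
\end{proof}

\subsection{Difference of two solutions}

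\begin{proposition}\label{prop-diff}
Let $u,v$ be solutions of \eqref{kdv} with $Y^s_T$ norms at most $R$, and let $w=u-v$. Then, for $N\ge N_0$,
$$N^\sigma\|w_N\|_{L^\infty_TL^2_x}\lesssim\|w(0)\|_{H^s}+N^{-1/40}\|w\|_{Y^\sigma_T}.$$
\end{proposition}

\begin{proof}
Since $w$ is real, we only need to consider the frequencies in $[N/2,2N]$. We write $\beta=\|w\|_{Y^\sigma_T}$. The difference $f(u)-f(v)$ is a sum of products in which one factor is $w$ and the others are $u$ or $v$.

\medskip\noindent{\it Step 1. Frequency bands.}
We cover $[N/4,4N]$ by consecutive intervals of length $d_0$, called cells. A cell $Q$ is \emph{heavy} if
$$\|P_Qu\|_X+\|P_Qv\|_X\ge N^{-3/10},$$
and \emph{light} otherwise. By \eqref{orth} and \eqref{glob}, there are at most $N^{1/10+C\theta}$ heavy cells. Take the union of their $10d_0$-neighborhoods, and call \emph{bands} its connected components that meet $[N/2,2N]$. There are at most $N^{1/10+C\theta}$ bands, and each band $J$ has length
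\begin{equation}\label{length}
|J|\le N^{-3/20+C\theta}.
\end{equation}
Let $J_0$ be the part of $[N/2,2N]$ that is not covered by the bands. Every cell within distance $5d_0$ of $J_0$, or of an endpoint of a band, is light.

\medskip\noindent{\it Step 2. Outside the bands.}
We test the equation for $w$ against free solutions $\varphi$ with spectrum in $J_0$ and unit $L^2$ norm. By Lemma \ref{lem-err}, the terms of degree $m\ge4$ and the far cubic terms contribute at most $N^{-1/2+C\theta}\beta$.

In a near cubic term, we split $\varphi$ into the pieces $P_Q\varphi$. By \eqref{near}, the other three frequencies have their moduli in the $2d_0$-neighborhood $Q'$ of $Q\cap J_0$, which meets only light cells. By \eqref{quad1} and \eqref{orth}, these terms are bounded by
$$N\cdot N^{-1/2}\cdot N^{-3/5}\sum_Q\|P_{Q'}w\|_X\|P_Q\varphi\|_X\lesssim N^{-7/20+C\theta}\beta.$$
Therefore
\begin{equation}\label{out}
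\|P_{J_0}w\|_{L^\infty_TL^2_x}\lesssim\|P_{J_0}w(0)\|_{L^2}+N^{-7/20+C\theta}\beta.
\end{equation}

\medskip\noindent{\it Step 3. The equation in a band.}
Let $J$ be a band with center $\xi_J$, and let $\omega(\xi)=\xi^3-(\xi-\xi_J)^3$. The function $\psi=P_Ju$ satisfies
\begin{equation}\label{band}
\psi_t-i\omega(D)\psi=6i\xi_J|\psi|^2\psi+\mathcal E(u),
\end{equation}
where
$$\mathcal E(u)=P_J\partial_xf(u)-6i\xi_J|P_Ju|^2P_Ju+i(D-\xi_J)^3P_Ju.$$
Let $\mathcal Z(u)=\int_0^te^{i(t-t')\omega(D)}\mathcal E(u)\,dt'$. We claim that
\begin{equation}\label{defect}
\|\mathcal Z(u)\|_{L^\infty_TL^2_x}\lesssim N^{-7/20+C\theta},\qquad
\|\mathcal Z(u)-\mathcal Z(v)\|_{L^\infty_TL^2_x}\lesssim N^{-7/20+C\theta}\beta.
\end{equation}

The spectrum of $\mathcal E(u)$ lies in the interval $3J$ with center $\xi_J$ and length $3|J|$. By duality, we test $\mathcal E(u)$ on a time interval against $\varphi=e^{it\omega(D)}\varphi_0$, where $\varphi_0$ has spectrum in $3J$ and unit $L^2$ norm. Note that $\|\varphi\|_X\lesssim1+|J|^3\lesssim1$.

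The linear term of $\mathcal E(u)$ contributes at most $|J|^3N^{-1/4+C\theta}$, which is acceptable by \eqref{length}. The terms of degree $m\ge4$ are covered by \eqref{high}. Up to a constant, the cubic terms of $\mathcal E(u)$ have the symbol
$$\mu=\xi\,\mathbf 1_J(\xi)-\xi_J\,\mathbf 1_{\mathcal S}(\xi_1,\xi_2,\xi_3),\qquad\xi=\xi_1+\xi_2+\xi_3.$$
Here $\mathcal S$ is the set of triples with two entries in $J$ and one in $-J$. The far part is covered by \eqref{far}. In the near part, since $\xi>0$, two of $\xi_1,\xi_2,\xi_3$ are positive and one is negative. There are three cases for the numbers $|\xi_1|,|\xi_2|,|\xi_3|,\xi$.
\begin{itemize}
\item None of them belongs to $J$. Then $\mu=0$.
\item All of them belong to $J$. Then $|\mu|\le|J|$, and \eqref{quad1} gives the bound $|J|N^{-1/2}N^{-3/4+C\theta}$.
\item Some of them belong to $J$ and some do not. By \eqref{near}, they all lie within $2d_0$ of an endpoint of $J$, hence in a bounded number of light cells. We use lightness for two of the factors and \eqref{glob} for the third. Then \eqref{quad1} gives the bound $N\cdot N^{-1/2}\cdot N^{-3/5}\cdot N^{-1/4+C\theta}=N^{-7/20+C\theta}$.
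\end{itemize}
This proves the first estimate in \eqref{defect}. The second one follows in the same way, with $w$ as the factor estimated by \eqref{glob} in the last case.

\medskip\noindent{\it Step 4. Reduction to the Schr\"odinger equation.}
Let $\lambda=(3\xi_J)^{1/2}\sim N^{1/2}$, and define
$$\T\psi(t,y)=\lambda\,e^{i(\xi_Jx+\xi_J^3t)}\,\overline{\psi(t,x)},\qquad x=\lambda y-3\xi_J^2t.$$
This map transforms \eqref{band} without the term $\mathcal E(u)$ into \eqref{nls}. Hence $\psi_1=\T P_Ju$ and $\psi_2=\T P_Jv$ have the defects $\T\mathcal Z(u)$ and $\T\mathcal Z(v)$. For $\psi$ of frequency $N$, the estimate \eqref{smooth} gives
$$\|\T\psi(t)\|_{L^2}\sim N^{1/4}\|\psi(t)\|_{L^2},\qquad\|\T\psi\|_{S_T}\lesssim N^{1/4}\|\psi\|_X.$$
By \eqref{glob} and \eqref{defect}, the hypotheses of Lemma \ref{lem-forced} hold with
$$\Lambda=N^{3\theta},\qquad\eps=N^{-1/10+C\theta}.$$
Indeed $\eps\le\Lambda^{-C_*}$, because $\theta$ is small. We deduce that
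$$\|P_Jw\|_{L^\infty_TL^2_x}\lesssim N^{3C_*\theta}\|P_Jw(0)\|_{L^2}+N^{-7/20+C\theta}\beta+N^{-1/20+C\theta}\|P_Jw\|_X.$$

We square this inequality and sum over the bands. For the second term we use that there are at most $N^{1/10+C\theta}$ bands. For the third we use \eqref{orth} and \eqref{glob}. Together with \eqref{out}, this gives
$$\|w_N\|_{L^\infty_TL^2_x}\lesssim N^{3C_*\theta-s}\|w(0)\|_{H^s}+N^{-3/10+C\theta}\beta.$$
Since $\sigma=s-3C_*\theta<\frac14$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{th-kdv}}

We may assume that $R_0\ge1$.

\medskip\noindent{\it Smooth solutions.}
Let $u_0\in H^\infty$ with $\|u_0\|_{H^s}\le R_0$. By \cite{K83} there is a smooth solution $u$, and it can be continued as long as its $H^1$ norm stays bounded. On its interval of existence, $\|u\|_{Y^s_T}$ is a continuous function of $T$, and its limit as $T\to0$ is at most $CR_0$.

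Let $R=C'R_0$ with $C'$ large, and suppose that $\|u\|_{Y^s_T}\le R$. For $N\ge N_0$ we use Proposition \ref{prop-apriori}. For $N<N_0$, Duhamel's formula and Lemma \ref{lem-short} give
$$N^s\|u_N\|_{L^\infty_TL^2_x}\le N^s\|u_N(0)\|_{L^2}+CN_0^\theta T^{1/200}R^8.$$
Hence, if $T$ is small in terms of $R_0$,
\begin{equation}\label{hsbound}
\sum_NN^{2s}\|u_N\|_{L^\infty_TL^2_x}^2\lesssim R_0^2.
\end{equation}
Then \eqref{yu} improves our assumption to $\|u\|_{Y^s_T}\le R/2$. By continuity, these bounds hold up to a time $T=T(R_0)>0$, as long as $u$ exists.

Since $s>3/14$, Sobolev embedding and interpolation give
$$\|u\|_{L^9}^9\lesssim\|u\|_{H^s}^{9-b}\|u\|_{H^1}^b,\qquad b=\frac{7/2-9s}{1-s}<2.$$
So \eqref{hsbound} and the conservation of mass and energy control the $H^1$ norm. Thus $u$ exists on the whole of $[0,T]$.

\medskip\noindent{\it Lipschitz bound and uniqueness.}
Let $u,v$ be any two solutions with $Y^s_T$ norms at most $R$, and let $w=u-v$. We use Proposition \ref{prop-diff} for $N\ge N_0$ and Lemma \ref{lem-short} for $N<N_0$. Inserting the result in \eqref{yw}, we find
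$$\|w\|_{Y^\sigma_T}\lesssim\|w(0)\|_{H^s}+\big(N_0^{-1/40}+N_0^\theta T^{1/200}R^7\big)\|w\|_{Y^\sigma_T}.$$
We choose $N_0$ large and then $T$ small, depending only on $R$. This yields
\begin{equation}\label{lip}
\|u-v\|_{Y^\sigma_T}\lesssim\|u(0)-v(0)\|_{H^s}.
\end{equation}
Applied on successive short intervals, \eqref{lip} proves uniqueness in $Y^s_T$ without any restriction on the size of the solutions. It also gives the Lipschitz bound in $C([0,T],H^r)$, with $r=\sigma-\delta$.

\medskip\noindent{\it Existence and continuity.}
Let $u_0^n\in H^\infty$ converge to $u_0$ in $H^s$, with $\|u_0^n\|_{H^s}\le R_0$. By \eqref{lip}, the corresponding solutions $u^n$ converge in $Y^\sigma_T$ to a function $u$, and $\|u\|_{Y^s_T}\le R$. The convergence holds in $L^\infty_TL^2_x\cap L^{11}_TL^\infty_x$, so $u$ solves \eqref{kdv}. By Proposition \ref{prop-apriori}, for $N_1\ge N_0$,
$$\sum_{N\ge N_1}N^{2s}\|P_Nu^n\|_{L^\infty_TL^2_x}^2\le\sum_{N\ge N_1}N^{2s}\|P_Nu_0^n\|_{L^2}^2+CN_1^{-1/8}.$$
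The right-hand side tends to $0$ as $N_1\to\infty$, uniformly in $n$. Hence $u^n\to u$ in $C([0,T],H^s)$.

The same argument applies to any sequence of data that converges in the ball of radius $R_0$ of $H^s$. This proves the continuity of the flow map and completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations, Amer. J. Math. 125 (2003), 1235--1293.

\bibitem{CHT} M. Christ, J. Holmer and D. Tataru, Low regularity a priori bounds for the modified Korteweg-de Vries equation, Lib. Math. (N.S.) 32 (2012), 51--75.

\bibitem{G} A. Gr\"unrock, A bilinear Airy-estimate with application to gKdV-3, Differential Integral Equations 18 (2005), 1333--1339.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c{s}an, Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$, Forum Math. Pi 12 (2024), e6.

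\bibitem{IKT} A. D. Ionescu, C. E. Kenig and D. Tataru, Global well-posedness of the KP-I initial-value problem in the energy space, Invent. Math. 173 (2008), 265--304.

\bibitem{K53} T. Kato, Integration of the equation of evolution in a Banach space, J. Math. Soc. Japan 5 (1953), 208--234.

\bibitem{K83} T. Kato, On the Cauchy problem for the (generalized) Korteweg-de Vries equation, Adv. Math. Suppl. Stud. 8 (1983), 93--128.

\bibitem{KPV1} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{KPV2} C. E. Kenig, G. Ponce and L. Vega, Well-posedness of the initial value problem for the Korteweg-de Vries equation, J. Amer. Math. Soc. 4 (1991), 323--347.

\bibitem{KPV3} C. E. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46 (1993), 527--620.

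\bibitem{KPV4} C. E. Kenig, G. Ponce and L. Vega, On the ill-posedness of some canonical dispersive equations, Duke Math. J. 106 (2001), 617--633.

\bibitem{KV} R. Killip and M. Vi\c{s}an, KdV is well-posed in $H^{-1}$, Ann. of Math. 190 (2019), 249--305.

\bibitem{KVZ} R. Killip, M. Vi\c{s}an and X. Zhang, Low regularity conservation laws for integrable PDE, Geom. Funct. Anal. 28 (2018), 1062--1090.

\bibitem{KT1} H. Koch and D. Tataru, A priori bounds for the 1D cubic NLS in negative Sobolev spaces, Int. Math. Res. Not. (2007), rnm053.

\bibitem{KT2} H. Koch and D. Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, Duke Math. J. 167 (2018), 3207--3313.

\bibitem{KKSPR} O. E. Kurkina, A. A. Kurkin, T. Soomere, E. N. Pelinovsky and E. A. Rouvinskaya, Higher-order (2+4) Korteweg-de Vries-like equation for interfacial waves in a symmetric three-layer fluid, Phys. Fluids 23 (2011), 116602.

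\bibitem{T} Y. Tsutsumi, $L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups, Funkcial. Ekvac. 30 (1987), 115--125.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Interaction between solitons in a stable medium, Soviet Phys. JETP 37 (1973), 823--828.

\end{thebibliography}

\end{document}
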